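\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{f_{\max}}
\newcommand{\mse}{\mathsf{mse}}

\begin{document}
\title{Remote Estimation of L\'evy Processes over a Channel with Random Delay: The Wiener Process Is the Hardest Unimodal Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source is sampled causally under a frequency constraint, and the samples reach an estimator through a queue with i.i.d.\ delays. Sun, Polyanskiy, and Uysal-Biyikoglu found the minimum mean square error when the source is a Wiener process. We prove that their formula is the exact worst case over all L\'evy sources with symmetric unimodal increments and the same variance. This holds for every square-integrable delay and every frequency constraint, and only the Wiener process attains the bound. Under a convexity condition on the jumps, the result extends to every dimension and covariance matrix. A threshold policy remains optimal for each real source in the class. Without delay, and with free choice of packet contents, the bound holds for all real L\'evy sources of the given variance. With delay, two examples show that unimodality cannot be dropped.
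\end{abstract}

\section{Introduction}
An observer watches a process $X_t$ in $\R^d$ and takes samples at times $S_1\le S_2\le\cdots$. The samples pass through a FIFO queue with i.i.d.\ transmission times $Y_i\ge0$. Sample $i$ enters service at $G_i=\max(S_i,D_{i-1})$ and is delivered at $D_i=G_i+Y_i$, where $S_0=G_0=D_0=0$. The estimator holds the latest delivered value, so $\hat X_t=X_{S_i}$ on $[D_i,D_{i+1})$. If $N(T)$ counts the samples taken by time $T$, the observer's problem is
\begin{equation}\label{problem}
\inf\ \limsup_{T\to\infty}\frac1T\E\int_0^T|X_t-\hat X_t|^2dt
\qquad\text{s.t.}\quad \limsup_{T\to\infty}\frac{\E N(T)}T\le\fm .
\end{equation}

Sun, Polyanskiy, and Uysal-Biyikoglu \cite{SPU,SPU2} solved this problem for the real Wiener process, and \cite{SPU2} asks about more general signal models. We consider L\'evy processes, that is, sources with stationary independent increments. Jumps have two opposing effects. They concentrate the variation of the signal at a few instants, which helps the sampler. They also overshoot thresholds and create large errors while the channel is busy. We show that the first effect wins when the increments are symmetric and unimodal. Our contributions are the following.
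\begin{itemize}
\item The error formula of \cite{SPU} is the maximum of the optimal error over all real symmetric unimodal L\'evy sources of unit variance, and the Wiener process is the only maximizer. There is a vector version with a closed-form value (Theorem~\ref{main}).
\item We extend the solution of \cite{SPU} to L\'evy sources, with no regeneration assumption on the policies (Theorem~\ref{exact}).
\item Without a frequency constraint, the policy of \cite{SPU}, with its threshold unchanged, is minimax over a large class of time-changed Wiener processes (Theorem~\ref{robust}).
\item A version of the formula bounds the error of every real L\'evy source when packet contents are free (Theorem~\ref{all}). With delay, however, a source that is not unimodal can be strictly harder than the Wiener process (Theorem~\ref{counter}).
\end{itemize}

\section{Related Work}
One line of work keeps the queue of \cite{SPU} and varies the model. It treats Ornstein--Uhlenbeck sources \cite{OS}, unreliable channels \cite{PSS}, and unknown delay statistics \cite{TST}. The sources in these papers are Gaussian.

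A second line has no queue. Threshold policies are optimal for the isotropic Wiener process \cite{NB}, for a class of Markov processes with continuous paths \cite{GK}, and for discrete-time random walks with symmetric unimodal steps \cite{HMY,NBTV}. For a Wiener process with general covariance, Henningsson found an ellipsoidal trigger; see \cite[Theorems 3 and 4]{TA}. The form $q$ and the function \eqref{vw} below come from that work. Average-cost impulse control of L\'evy processes is reduced to optimal stopping in \cite{CS}.

Theorem~\ref{exact} follows the Lagrangian scheme of \cite{SPU}, which is the closest earlier work. The comparison between sources appears to be new even without delay. It parallels the extremal role of the Gaussian source in rate-distortion theory \cite{Lap}. Its proof borrows Stein's method for infinitely divisible laws \cite{AH} and the passage from dimension $d$ to $d+2$ used in \cite{KR}.

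\section{Main Result}
Let $X$ be a L\'evy process with $X_0=0$, mean zero, covariance $t\Sigma$, and L\'evy measure $\nu$, where $\Sigma$ is positive definite. Let $W$ be the Wiener process with the same covariance. The delays are independent of the source and distributed as $Y$, with $\E Y^2<\infty$. Put $s=\operatorname{tr}\Sigma$ and $\mu=\E Y$. We allow $\fm\in(0,\infty]$, exclude the trivial case $\mu=0$, $\fm=\infty$, and set $\infty\cdot0=0$.

Let $\mathcal G^i_t$ be the augmented filtration generated by $X$ up to time $t$, by $Y_1,\dots,Y_i$, and by independent randomization. The class $\Pi$ consists of all policies in which $S_{i+1}$ is a $\mathcal G^i$-stopping time. We write $\mse(X)$ for the value of \eqref{problem} over $\Pi$. The policies we construct have i.i.d.\ square-integrable inter-sampling times, so they are also feasible in the regenerative formulation of \cite{SPU}.

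We call $X$ \emph{unimodal} if $X=\Sigma^{1/2}Z$, where $Z$ is a rotation-invariant L\'evy process with L\'evy density $n(|z|^2)$ and $n$ is nonincreasing. A Brownian part is allowed. For rotation-invariant $Z$, this holds if and only if every $Z_t$ has a radially nonincreasing density apart from an atom at $0$ \cite{Wat}. For $d=1$ it says that the increments are symmetric and unimodal. Finally, let
\[
q(x)=x^{\mathsf T}\bigl(\gamma I+(\gamma^2I+4\gamma\Sigma)^{1/2}\bigr)^{-1}x,
\]
where $\gamma>0$ is the unique number for which $\E q(W_1)=1$. For $d=1$ and $\Sigma=1$ we get $q(x)=x^2$ and $\gamma=1/6$.

\begin{theorem}\label{main}
Let $X$ be unimodal. If $d\ge2$, assume also that $n$ is convex or that $Y=0$. Then
\begin{equation}\label{bound}
\mse(X)\le\mse(W)=\gamma\,\frac{\E[\max(\beta,q(W_Y))^2]}{\E[\max(\beta,q(W_Y))]}+s\mu ,
\end{equation}
where $\beta>0$ solves
\begin{equation}\label{beta}
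\E[\max(\beta,q(W_Y))]=\max\left(\frac1{\fm},\frac{\E[\max(\beta,q(W_Y))^2]}{2\beta}\right).
\end{equation}
The inequality is strict unless $X$ is a Wiener process.
\end{theorem}
\begin{proof} See Section~\ref{proof}. \end{proof}

For $d=1$ and $\Sigma=1$, the right side of \eqref{bound} is the value in \cite[Theorem 1]{SPU}. No moment beyond the second is assumed. The convexity condition holds for every subordinated Brownian motion, including the variance gamma and normal inverse Gaussian processes and Brownian motion with proportional Gaussian jumps.

\subsection{The Optimal Policy for a L\'evy Source}
In the larger class $\Pi^+$, packet $i$ carries any $\mathcal G^{i-1}_{G_i}$-measurable vector $A_i$, and $\hat X_t=A_i$ on $[D_i,D_{i+1})$. We call $\theta_i=X_{G_i}-A_i$ the \emph{offset}. The value over $\Pi^+$ is $\mse^+(X)\le\mse(X)$. For $c\ge0$ define
\begin{align}
v_c(x)&=\sup_{\tau:\,\E\tau<\infty}\E\int_0^\tau(c-|x+X_t|^2)\,dt,\label{stop}\\
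\Lambda(c,\theta)&=\E v_c(\theta+X_Y)+\mu(c-|\theta|^2)-\tfrac s2\E Y^2,\qquad \Lambda(c)=\max_\theta\Lambda(c,\theta).\nonumber
\end{align}
A superscript $W$ marks the same quantities for the source $W$.

\begin{theorem}\label{exact}
For every $X$, the function $\Lambda$ is convex and strictly increasing, and
\begin{equation}\label{value}
\mse^+(X)=s\mu+\max_{\lambda\ge0}\{\Lambda^{-1}(\lambda)-\fm\lambda\}.
\end{equation}
The value is attained. If $X$ is unimodal, then $\Lambda(c)=\Lambda(c,0)$ and $\mse(X)=\mse^+(X)$. If also $\Sigma$ is a multiple of $I$, then for some $r\ge0$ an optimal policy is
\begin{equation}\label{threshold}
S_{i+1}=\inf\{t\ge S_i+Y_i:\ |X_t-X_{S_i}|>r\}.
\end{equation}
\end{theorem}
\begin{proof} See Section~\ref{dual}, which also identifies $r$. \end{proof}

\subsection{Robustness of the Wiener Threshold}
Let $X_t=W_{T_t}$, where $T_t$ is an independent subordinator with $\E T_t=t$. Suppose that its potential measure $\int_0^\infty\Pr(T_t\in\cdot)\,dt$ has a nonincreasing density apart from an atom at $0$. These are the special subordinators \cite[Ch.~11]{SSV}. They include the gamma, inverse Gaussian, and tempered stable subordinators.

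\begin{theorem}\label{robust}
For such a source, with $\beta$ from \eqref{beta}, the policy
\[
S_{i+1}=\inf\{t\ge S_i+Y_i:\ q(X_t-X_{S_i})\ge\beta\}
\]
is feasible. If $\fm=\infty$, its error is at most $\mse(W)$, so it is minimax over this class of sources.
\end{theorem}
\begin{proof} See Appendix~\ref{app:robust}. \end{proof}

\subsection{Sources That Are Not Unimodal}
\begin{theorem}\label{all}
Let $d=1$ and $\Sigma=1$, with no condition on the shape of $\nu$. For every $\beta>0$ with $\E[\max(\beta,X_Y^2)]\ge1/\fm$,
\[
\mse^+(X)\le\frac{\E[\max(\beta^2,X_Y^4)]}{6\,\E[\max(\beta,X_Y^2)]}+\mu .
\]
In particular, if $Y=0$, then $\mse^+(X)\le1/(6\fm)=\mse^+(W)$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:all}. \end{proof}

\begin{theorem}\label{counter}
Let $\fm=\infty$.
\begin{itemize}
\item[(a)] If $X$ is the rate-one symmetric $\pm1$ random walk and $Y=5/3$, then $\mse(X)>\mse(W)$.
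\item[(b)] If $X$ is the compensated rate-one Poisson process and $Y=4/15$, then even $\mse^+(X)>\mse(W)$.
\end{itemize}
\end{theorem}
\begin{proof} See Section~\ref{examples}. \end{proof}

\section{Proof of the Main Result}\label{proof}
There are four steps. We study the stopping problem \eqref{stop}, and then reduce \eqref{problem} to it. After that we compare $X$ with $W$ while the channel is idle, and finally while it is busy. The generators of $X$ and $W$ are denoted by $L$ and $L_W$.

We use two classical facts \cite{DJ}. A convolution of symmetric unimodal laws on $\R$ is symmetric unimodal. Each such law is the law of $UR$, where $U$ is uniform on $[-1,1]$ and $R\ge0$ is independent of $U$.

\subsection{Per-Sample Optimal Stopping}
\begin{lemma}\label{basic}
For $c$ in a bounded set, $v_c(x)$ is Lipschitz in $(c,x)$ and vanishes outside a fixed ball. The time $\inf\{t:v_c(x+X_t)=0\}$ is optimal in \eqref{stop}. The process $v_c(x+X_t)+\int_0^t(c-|x+X_r|^2)\,dr$ is a supermartingale.
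\end{lemma}

\begin{lemma}\label{peak}
Let $X$ be unimodal. For every $y\ge0$, the function $\theta\mapsto\E v_c(\theta+X_y)$ is maximal at $0$. If $c>0$, then $v_c(x)<v_c(0)$ for $x\ne0$. If $\Sigma$ is a multiple of $I$, then $v_c$ is radially nonincreasing.
\end{lemma}
\begin{proof}[Proof of Lemmas~\ref{basic} and \ref{peak}] See Appendix~\ref{app:basic}. \end{proof}

For $W$ the solution is explicit. Diagonalizing $\Sigma$ shows that $L_Wq=1$ and $\gamma L_Wq^2=|x|^2$. With $c=2\gamma\beta$, the reward in \eqref{stop} of a bounded stopping time is therefore
\[
\gamma(\beta-q(x))^2-\gamma\E(\beta-q(x+W_\tau))^2 .
\]
By Jensen's inequality, the last expectation is at least $(q(x)-\beta)_+^2$. The entrance time of $\{q\ge\beta\}$ attains this value. Writing $M=\max(\beta,q(W_Y))$, we obtain
\begin{equation}\label{vw}
v^W_c=\gamma(\beta-q)_+^2,\qquad \Lambda^W(c)=\gamma(2\beta\E M-\E M^2),\qquad (\Lambda^W)'(c)=\E M .
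\end{equation}

\subsection{Problem Simplification and Zero Duality Gap}\label{dual}
\begin{lemma}\label{converse}
Suppose that the offsets of a feasible policy in $\Pi^+$ lie in a set $\Theta\ni0$. If $c,\lambda\ge0$ and $\Lambda(c,\theta)\le\lambda$ on $\Theta$, then the error of the policy is at least $s\mu+c-\fm\lambda$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:converse}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
A \emph{rule} is an offset $\theta$ together with an integrable stopping time $\tau\ge Y$. Its \emph{reward} is $\E\int_0^\tau(c-|\theta+X_t|^2)\,dt$. The best reward with offset $\theta$ is $\Lambda(c,\theta)$. Hence $\Lambda$ is convex, and the choice $\tau=Y+t$ shows that it grows superlinearly. Also $\Lambda(0)=-s\E Y^2/2\le0$ and $\Lambda(c)>\Lambda(0)$ for $c>0$. So $\Lambda$ is strictly increasing, and the maximum in \eqref{value} is attained at some $\lambda^*=\Lambda(c^*)$. Lemma~\ref{converse} gives the lower bound in \eqref{value}.

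For the upper bound, start at $S_1=0$ and apply a possibly randomized rule afresh after each sample. The expected error accumulated over $[D_i,D_{i+1})$ is
\[
\E\int_Y^\tau|\theta+X_t|^2dt+\mu(\E|\theta|^2+s\E\tau)+\tfrac s2\E Y^2=\E\int_0^\tau|\theta+X_t|^2dt+s\mu\E\tau .
\]
The accumulated error is independent of $S_i$. By the elementary renewal theorem, the sampling frequency is $1/\E\tau$ and
\begin{equation}\label{ach}
\text{error}\le s\mu+c-\text{reward}/\E\tau .
\end{equation}

For fixed $\theta$, let $\tau(c)=\inf\{t\ge Y:v_c(\theta+X_t)=0\}$. It is nondecreasing in $c$, and $\E\tau(c)$ is a subgradient of $\Lambda(\cdot,\theta)$ at $c$. By dominated convergence, the limits $\tau(c\pm)$ are optimal at $c$, and their means are the one-sided derivatives of $\Lambda(\cdot,\theta)$. Locally in $c$, the maximum over $\theta$ may be taken over a compact set. The subdifferential of such a maximum is the convex hull of the subdifferentials at the maximizers \cite[Theorem D.4.4.2]{HL}. So each of $\Lambda'(c\pm)$ is the mean length of a rule with reward $\Lambda(c)$.

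Optimality of $\lambda^*$ gives $\Lambda'(c^*+)\ge1/\fm$, and also $\Lambda'(c^*-)\le1/\fm$ if $\lambda^*>0$. If $\lambda^*=0$, use the longer rule. Otherwise mix the two rules so that $\E\tau=1/\fm$. In both cases \eqref{ach} proves \eqref{value}. For unimodal $X$, Lemma~\ref{peak} allows $\theta=0$ throughout, so the policy lies in $\Pi$.

Now let $\Sigma$ be a multiple of $I$ as well. Then $\{v_c>0\}$ is an open ball. Its radius $r(c)\ge\sqrt c$ is nondecreasing and left-continuous. Put $\rho(r)=\inf\{t\ge Y:|X_t|>r\}$, which is right-continuous in $r$.

For $r>0$, replacing $>$ by $\ge$ does not change $\rho(r)$, almost surely. Indeed, a compound Poisson process with a jump density never visits the sphere. In every other case $\Pr(|x+X_t|>r)\ge1/2$ when $|x|=r$, so the process leaves the closed ball at once by Blumenthal's law. Quasi-left-continuity now shows that $\rho$ is almost surely continuous at each $r>0$.

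As $r$ runs over $[r(c^*),r(c^*+)]$, the mean $\E\rho(r)$ therefore takes the value required above. Each such $\rho(r)$ is at most $\tau(c^*+)$ and stops where $v_{c^*}=0$. By the supermartingale property it is optimal at $c^*$. This proves \eqref{threshold}.
\end{proof}

\subsection{Comparison While the Channel Is Idle}
\begin{lemma}\label{idle}
Suppose that $d=1$ or that $X$ is unimodal. There is a random vector $K$, with $\Pr(K\neq0)>0$ if $\nu\ne0$, such that
\[
\E v_c(x+K)\ge v_c^W(x)\qquad\text{for all }c,x .
\]
\end{lemma}
\begin{proof}
We first find $K$ such that, for all $g\in C_b^2$,
\begin{equation}\label{factor}
Lg(x)=\E[(L_Wg)(x+K)].
\end{equation}
By a linear change of variables we may take $\Sigma=I$ for this purpose. Let $\sigma^2I$ be the covariance rate of the Brownian part. If $d=1$, Taylor's formula gives
\[
Lg(x)=\frac{\sigma^2}2g''(x)+\int z^2\int_0^1(1-t)g''(x+tz)\,dt\,\nu(dz).
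\]
So $K=BJ$ works, where $B$ has density $2(1-t)$ on $[0,1]$ and $J$ is independent with law $\sigma^2\delta_0+z^2\nu(dz)$.

In the rotation-invariant case, the divergence theorem shows that the mean of $g$ over the sphere of radius $r$ about $x$ is
\[
g(x)+\int_0^r\frac td\,\E\Delta g(x+tU_d)\,dt,
\]
where $U_d$ is uniform on the unit ball. Integrating against $\nu$ gives \eqref{factor} with a mixing measure of total mass $\sigma^2+d^{-1}\int|z|^2\nu(dz)=1$.

Let $u$ be the convolution of $v_c$ with a centered, smooth, compactly supported density of second moment $\epsilon<c$. Lemma~\ref{basic} gives
\[
\E u(x+X_t)-u(x)\le t(|x|^2+\epsilon-c)+st^2/2,
\]
and so $Lu\le|x|^2-(c-\epsilon)$. The function $w=\E u(\cdot+K)$ is nonnegative, and $L_Ww=Lu$ by \eqref{factor}. It\^o's formula yields $w\ge v^W_{c-\epsilon}$. Now let $\epsilon\to0$. The case $c=0$ is trivial.
\end{proof}

\subsection{Comparison While the Channel Is Busy}
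\begin{lemma}\label{busy}
Let $X$ be unimodal with $\nu\ne0$, and suppose that $d=1$ or that $n$ is convex. Then for all $\beta,y>0$,
\[
\E(\beta-q(X_y))_+^2>\E(\beta-q(W_y))_+^2 .
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:convex} for convex $n$ and Appendix~\ref{app:one} for $d=1$. \end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the source $W$, the maximizer in \eqref{value} is characterized by $\Lambda^W(c)\ge0$ and $(\Lambda^W)'(c)\ge1/\fm$, with equality in at least one. By \eqref{vw} this is \eqref{beta}. The value is $s\mu+c-\Lambda^W(c)/\E M$, which is the right side of \eqref{bound}.

Let $\nu\ne0$ and $c>0$, and take $K$ independent of $X$. Lemmas~\ref{peak}, \ref{idle}, and \ref{busy} give, in this order,
\[
\E v_c(X_y)\ \ge\ \E v_c(X_y+K)\ \ge\ \E v_c^W(X_y)\ \ge\ \E v_c^W(W_y).
\]
For $y=0$ the first inequality is strict and the last is trivial. For $y>0$ the last is strict. Averaging over $Y$ gives $\Lambda(c)>\Lambda^W(c)$.

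It follows that $\Lambda^{-1}(\lambda^*)<(\Lambda^W)^{-1}(\lambda^*)$ unless the right side is $0$, and then \eqref{value} gives $\mse(X)<\mse(W)$. In the exceptional case $\mu=\lambda^*=0$, so $\mse(X)=0<\mse(W)$.
\end{proof}

\section{Numerical Examples}\label{examples}
We prove Theorem~\ref{counter}. Let $Y=y$ and $\beta=3c$. Suppose that $\Lambda(c,\theta)\le0<\Lambda^W(c)$ for all possible offsets $\theta$. Then Lemma~\ref{converse} and \eqref{value} show that the error for $X$ is at least $y+c>\mse(W)$. From $e^{-t}\ge1-t$ we have
\begin{equation}\label{low}
\E v_c^W(W_y)\ge\frac{8\beta^{5/2}}{45\sqrt{2\pi y}}\Bigl(1-\frac\beta{14y}\Bigr).
\end{equation}
To bound $v_c$ from above we exhibit $V\ge0$ with $LV\le x^2-c$. Dynkin's formula then gives $v_c\le V$.

\emph{(a)} Take $y=5/3$ and $c=2/3$, so that $yc-y^2/2=-5/18$. The right side of \eqref{low} exceeds $0.284>5/18$. Every policy in $\Pi$ has integer offsets, and $V=\frac23\mathbf 1_{\{0\}}$ satisfies $LV\le x^2-c$ on $\mathbb Z$. For integer $\theta$,
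\[
\E V(\theta+X_y)-y\theta^2\le\tfrac23\Pr(X_y=0)=\tfrac23e^{-y}\sum_{k\ge0}\frac{(y/2)^{2k}}{(k!)^2}<0.23<\tfrac5{18}.
\]

\emph{(b)} Take $y=4/15$ and $c=1/9$, so that $yc-y^2/2=-4/675$. The right side of \eqref{low} exceeds $0.008>4/675$. Put $V(x)=u^2(1-u)/3$ if $u=x+1/3\in[0,1]$, and $V(x)=0$ otherwise. This function is Lipschitz, and $LV(x)=V(x+1)-V(x)-V'(x)$ almost everywhere.

On the support of $V$ we have $V'=c-x^2$ and $V(x+1)=0$. At $x=-1/3-t$ with $0<t<1$ we have $LV\le t/3\le x^2-c$. Elsewhere $LV=0$. Hence $LV\le x^2-c$.

At most one value $k$ of the Poisson count puts $u=\theta+k+1/15$ in $(0,1)$. Since $e^{-y}/3<y$,
\[
\E V(\theta+X_y)-y\theta^2\le
\begin{cases}
y\bigl(2u/15-u^3-1/225\bigr)<0.004,&k=0,\\
y^2(1-u)-y(1-u+1/15)^2\le0,&k\ge1.
\end{cases}
\]
If there is no such $k$, the left side is at most $0$. In all cases it is below $4/675$.\hfill$\square$

\section{Conclusion}
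The Wiener formula of \cite{SPU} is the sharp worst-case error for real L\'evy sources with symmetric unimodal increments, and threshold sampling is optimal for all of them. In the model of \cite{SPU}, the same claim for arbitrary L\'evy sources is false. We have not settled whether the convexity of $n$ can be removed when $d\ge2$ and there is delay. Nor have we settled whether the bound extends to all L\'evy sources when the estimate may change between deliveries.

\appendices
\section{Proofs of Lemmas \ref{basic} and \ref{peak}}\label{app:basic}
\emph{Lemma~\ref{basic}.} Let $c\le\bar c$. Choose a smooth $\chi\ge0$, supported in the unit ball and equal to $1-|x|^2$ near $0$. Put $u(x)=s^{-1}(\bar c+1)R^2\chi(x/R)$. The Hessian of $u$ is bounded uniformly in $R$, and hence so is $Lu$. By dominated convergence, $Lu\to-(\bar c+1)$ locally uniformly as $R\to\infty$. So for large $R$ we have $Lu\le|x|^2-\bar c$ everywhere.

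Since $u\ge0$ and $u$ vanishes outside the ball of radius $R$, Dynkin's formula shows that continuing after the exit time of this ball gains nothing. That exit time has moments of all orders, uniformly in the starting point. This gives the support and Lipschitz claims. The reward process stopped at the exit time is continuous and has an integrable supremum. Therefore the first entrance into $\{v_c=0\}$ is optimal \cite[Section 2]{PS}. Waiting for a time $t$ and then stopping optimally is admissible, which gives the supermartingale property.

\emph{Lemma~\ref{peak}.} Rotate so that $\Sigma$ is diagonal. Let $\mathcal U$ be the class of bounded nonnegative functions that are even in each $x_j$ and nonincreasing in each $|x_j|$. Apart from an atom at $0$, $X_t$ has a density with the same symmetry and monotonicity. Applying the one-dimensional convolution fact to each coordinate shows that $g\mapsto\E g(\cdot+X_t)$ preserves $\mathcal U$.

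Restrict \eqref{stop} to times in $\{0,t,\dots,kt\}$. The resulting values satisfy $v^{(0)}=0$ and
\[
v^{(k+1)}(x)=\bigl[t(c-|x|^2)-st^2/2+\E v^{(k)}(x+X_t)\bigr]_+ .
\]
They lie in $\mathcal U$. Letting $k\to\infty$ and then $t\to0$ gives $v_c\in\mathcal U$. This proves the first claim. Together with rotation invariance it proves the third.

Suppose $v_c(x)>0$. By Doob's inequality, the optimal rule stops before time $t$ with probability $O(t)$. The supermartingale is a martingale until then, and $v_c$ is Lipschitz. Hence
\[
\E v_c(x+X_t)=v_c(x)+t(|x|^2-c)+o(t).
\]
For $c>0$ this also holds at $0$. The first claim gives $v_c(x)+t|x|^2\le v_c(0)+o(t)$, which proves the second.

\section{Proof of Lemma \ref{converse}}\label{app:converse}
Fix $m>0$ and put $\mu_m=\E[Y\wedge m]$, $\kappa_m=\frac s2\E[(Y\wedge m)^2]$, and $\bar v=\sup v_c$. Set $Y_0=0$ and $A_0=0$. Let $N'$ count the $i\ge1$ with $G_i\le T$. Then $\E N'=O(T)$, by the constraint if $\fm<\infty$ and by renewal theory if $\mu>0$.

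For each $i\ge0$ with $D_i\le T$, let $\sigma_i=G_{i+1}\wedge T$. The intervals $[D_i,\sigma_i+Y_{i+1}\wedge m)$ are disjoint and lie in $[0,T+m]$, and $\hat X_t=A_i$ on the $i$th one. Condition on $\mathcal G^i_{G_i}$. By Lemma~\ref{basic}, the expected error over $[D_i,\sigma_i)$ is at least
\[
\E[c(\sigma_i-D_i)-v_c(X_{D_i}-A_i)].
\]
Since $Y_{i+1}$ is independent of $\mathcal G^i_\infty$, the expected error over the rest of the interval is
\[
\mu_m\bigl(|\theta_i|^2+s\E[\sigma_i-G_i]\bigr)+\kappa_m .
\]
Therefore
\begin{equation}\label{sum}
\E\int_0^{T+m}|X_t-\hat X_t|^2dt\ge\E\sum_{i:\,D_i\le T}\bigl[(c+s\mu_m)(\sigma_i-G_i)-B_i\bigr],
\end{equation}
where
\[
B_i=cY_i+v_c(X_{D_i}-A_i)-\min(\mu_m|\theta_i|^2,\bar v)-\kappa_m\ \ge\ -\bar v-\kappa_m .
\]

For $i\ge1$ we have $\E[B_i\mid\mathcal G^{i-1}_{G_i}]\le\lambda+\epsilon_m$, where
\[
\epsilon_m=(\mu/\mu_m-1)\bar v+\kappa_\infty-\kappa_m\to0
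\]
and $\epsilon_m=0$ if $\mu=0$. To see this, compare with $\Lambda(c,0)$ if $\mu_m|\theta_i|^2\ge\bar v$, and with $\Lambda(c,\theta_i)$ otherwise. At most one index has $G_i\le T<D_i$, so
\[
\E\sum_{D_i\le T}B_i\le(\lambda+\epsilon_m)\E N'+O(1).
\]
Also $\sum_{D_i\le T}(\sigma_i-G_i)\ge T-\max_{i\le N'}Y_i$, and
\[
\E\max_{i\le N'}Y_i\le(\E N'\,\E Y^2)^{1/2}=O(\sqrt T).
\]
Insert these bounds in \eqref{sum} and divide by $T$. Since $N'\le N(T)$, letting $T\to\infty$ and then $m\to\infty$ proves the lemma.

\section{Proof of Lemma \ref{busy} for Convex $n$}\label{app:convex}
Average $(\beta-q(\Sigma^{1/2}z))_+^2$ over rotations of $z$. The result is $g(|z|^2)$, where $g$ is convex, $C^1$, and compactly supported. Let $B$ be an independent standard Wiener process. We must show that $\Phi(t)=\E g(|Z_t+B_{y-t}|^2)$ satisfies $\Phi(y)>\Phi(0)$.

Fix $t<y$ and write $\E g(|x+Z_t+B_{y-t}|^2)=H(|x|^2)$. Because $Z$ and $B$ have the same covariance, subtracting their generators gives
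\begin{equation}\label{path}
\Phi'(t)=\int\bigl[H(|z|^2)-H(0)-H'(0)|z|^2\bigr]n(|z|^2)\,dz .
\end{equation}

The function $g(|x|^2)$ on $\R^d$ is the marginal of $-g'(|x|^2)/\pi$ on $\R^{d+2}$, and the latter is radially nonincreasing. In the same way, $Z$ is a projection of the rotation-invariant process in $\R^{d+2}$ with L\'evy density $-n'(|z|^2)/\pi$. That process is unimodal because $n$ is convex. Taking marginals commutes with convolution, and convolution preserves radial monotonicity. So $-H'$ is nonincreasing, that is, $H$ is convex.

The function $H(|x|^2)$ is real-analytic, positive, and integrable. Hence $H$ is affine on no interval, and \eqref{path} is positive.

\section{Proof of Lemma \ref{busy} for $d=1$}\label{app:one}
By scaling we may assume that $y=1$ and that $V=X_1$ has variance $1$. Let $\zeta$ be standard normal, $b=\sqrt\beta$, $h(x)=(\beta-x^2)_+^2$, and $\bar h=\E h(\zeta)$. We prove $\E h(V)>\bar h$.

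\subsection*{Case 1: $\beta\ge4$}
Let $C=\E(\zeta^2-\beta)_+^2$, so that $\bar h=\beta^2-2\beta+3-C$. As a function of $\beta$, $C$ is convex and decreasing. At $\beta=4$ it has value $0.2845\ldots$ and slope $-0.1589\ldots$. Hence
\begin{equation}\label{C}
0.284-0.16(\beta-4)\le C\le0.285 .
\end{equation}
The bounded solution of the Stein equation $F'-xF=h-\bar h$ is odd, has a Lipschitz second derivative, and is given by
\[
F(x)=\begin{cases}(2\beta-3)x-x^3+CxP(x),&0\le x\le b,\\ \bar h\,m(x),&x\ge b,\end{cases}
\]
where $P(x)=\sum_{k\ge0}x^{2k}/(2k+1)!!$ and $m(x)=\int_0^\infty e^{-tx-t^2/2}dt$.

Put $H(z)=\E F'(V+z)$, an even function. The covariance identity for infinitely divisible laws \cite{AH} states that
\[
\E[VF(V)]=\sigma^2\E F'(V)+\int z\,\E[F(V+z)-F(V)]\,\nu(dz),
\]
where $\sigma^2=1-\int z^2\nu(dz)$. Therefore
\[
\E h(V)-\bar h=\int z^2\int_0^1[H(0)-H(tz)]\,dt\,\nu(dz).
\]
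It suffices to show that $H(z)<H(0)$ for $z>0$.

\emph{Shifts with $z^2\le1.2$.} Let $w(x)=-F''(x)/x$. We claim that
\begin{equation}\label{w}
w(x)>1.5\,(3.6-x^2)\qquad(x>0).
\end{equation}
On $(0,b]$ the function $w$ is concave in $x^2$, and on $[b,\infty)$ it increases. So it is enough to check the points $0$ and $b$. First, $w(0+)=6-2C>5.4$. Next, $-w(b)=\bar h\,m''(b)/b$.
\begin{itemize}
\item If $\beta\ge5$, then $\bar h\le\beta^2$ and $m''(b)\le2/b^3$. So $-w(b)\le2<1.5(\beta-3.6)$.
\item If $4\le\beta\le5$, then $\bar h\le11+7(\beta-4)$ and $m''(b)/b\le m''(2)/2=(5m(2)-2)/2<0.054$. So $-w(b)<0.6+1.5(\beta-4)$.
\end{itemize}
This proves \eqref{w}.

Let $T$ be independent of $V$ with the triangular density on $[-z,z]$. Then $V+T$ is symmetric unimodal, so it has the law of $UR$ with $\E R^2=3+z^2/2\le3.6$. By \eqref{w},
\[
H(0)-H(z)=-\tfrac{z^2}2\E F'''(V+T)=\tfrac{z^2}2\E w(R)>0 .
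\]

\emph{Shifts with $z^2>1.2$.} Now write $V=UR$ with $\E R^2=3$. The function $F(x)/x$ is $C^1$ and is convex in $x^2$ on both sides of $b$. Jensen's inequality and $P(\sqrt3)>2.9$ give
\begin{equation}\label{H0}
H(0)=\E[F(R)/R]\ge2\beta-6+2.9C=F'(0)-(3-1.9C).
\end{equation}
Put $\kappa=3-2.4C$. For $x^2\le2.4$ we have $P(x)<2.4$, and hence
\[
F'(0)-F'(x)=x^2(3-CP(x))\ge\kappa x^2 .
\]
Moreover, $F'$ is convex in $x^2$ on $[0,b]$ and negative on $[b,\infty)$. So $F'(x)\le\max(F'(\sqrt{2.4}),0)$ for $x^2\ge2.4$. For all $x$ we thus have
\[
F'(0)-F'(x)\ge\min(\kappa x^2,\ 2.4\kappa,\ F'(0)).
\]
Averaging this over $x=z\pm V$ gives
\[
F'(0)-H(z)\ge\min\bigl(1.2\kappa,\ F'(0)/2\bigr)>3-1.9C .
\]
The last step amounts to $0.98C<0.6$ and $\beta+2.4C>4.5$, and both follow from \eqref{C}. By \eqref{H0}, $H(z)<H(0)$.

\subsection*{Case 2: $\beta\le4$}
For $\xi\ge0$ write $\E e^{i\xi V}=e^{-\psi(\xi)}$, and put $a=\xi^2/2$, $\delta=a-\psi$, and $D=e^{-\psi}-e^{-a}$. Since $\nu$ is a mixture of uniform measures on symmetric intervals, $\psi$ is $\sigma^2a$ plus a positive mixture of the functions $1-\sin(r\xi)/(r\xi)$. This has two consequences.
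\begin{itemize}
\item[(i)] $\psi(\xi)\ge0.7\,\psi(\eta)$ for $\eta\le\xi$. Indeed, $1-\sin u/u$ increases to $1$ on $[0,\pi]$ and stays in $[0.87,1.22]$ afterwards.
\item[(ii)] $\delta/a^2$ is positive and nonincreasing. Indeed, the derivative of $(\sin u-u+u^3/6)/u^5$ has the sign of $u\cos u-5\sin u+4u-u^3/3$. This function and its derivative vanish at $0$. Its second derivative is $3\sin u-u(2+\cos u)\le0$, by Cusa's inequality.
\end{itemize}
Let $\epsilon=\delta(2)/4\in(0,1/2]$. By (ii), $\delta\ge\epsilon a^2$ for $\xi\le2$, and $\delta\le\epsilon a^2$ for $\xi\ge2$. Also
\[
\delta e^{-a}\le D\le\min(1,\delta)\,e^{-\psi}.
\]
We will need $I_k=\int_0^2\xi^ke^{-\xi^2/2}d\xi$, for which $I_4=1.6941\ldots$ and $I_6=4.1401\ldots$.

\emph{Subcase 2a: $b<1$ and $\epsilon>\beta/8$.} Let $h_0(x)=\beta^2e^{-x^2/(2t)}$ with $t=(16/15)^2\beta/(2\pi)<0.1811\beta$, so that $\int h_0=\int h$. The function $\log(h/h_0)$ is concave in $x^2$ and starts at $0$ with positive slope. So $h-h_0$ changes sign once on $(0,\infty)$, from plus to minus. Hence $\int_0^R(h-h_0)\ge0$ for all $R$, and unimodality gives $\E h(V)\ge\E h_0(V)$.

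In units of $(2\pi)^{-1/2}\int h$, Fourier inversion gives
\[
\E h_0(V)\ge(1+t)^{-1/2}+\sqrt{2/\pi}\,e^{-2t}\epsilon I_4/4\ge1-0.062\beta .
\]
In the same units, $e^{-x^2/2}\le1-x^2/2+x^4/8$ gives $\bar h\le1-\beta/14+\beta^2/168\le1-0.065\beta$. This settles the subcase.

\emph{Subcase 2b: $b\ge1$ or $\epsilon\le\beta/8$.} Let $j_k$ denote the spherical Bessel functions. Fourier inversion gives
\begin{equation}\label{fourier}
\E h(V)-\bar h=\frac{16\beta^2}\pi\int_0^\infty\frac{j_2(u)}{u^2}D(u/b)\,du,
\qquad j_2(u)=\Bigl(\frac3{u^3}-\frac1u\Bigr)\sin u-\frac{3\cos u}{u^2}.
\end{equation}
The first positive zeros of $j_2$ are $u_1=5.763\ldots$, $u_2=9.095\ldots$, and $u_3=12.32\ldots$.

We bound the positive part first. The function $15j_2(u)/u^2$ is a characteristic function, so its Taylor polynomials bound it alternately from above and below. For $u\le4$ this gives
\[
\frac{15j_2(u)}{u^2}\ge1-\frac{u^2}{14}+\frac{u^4}{504}-\frac{u^6}{33264}\ge\Bigl(1-\frac{u^2}{28}\Bigr)^2 .
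\]
By Jensen's inequality, the range $u\le2b$ contributes to the integral in \eqref{fourier} at least
\begin{equation}\label{plus}
\frac{\epsilon bI_4}{60}\Bigl(1-\frac{\beta I_6}{28I_4}\Bigr)^2\ge0.02823\,\epsilon b\,(1-0.0873b^2)^2\ge0.0235\,\epsilon\min(b,1).
\end{equation}
For $b\in[1,2]$ the middle expression is log-concave, so only the endpoints need checking.

Next we bound the negative part. We have $j_2/u=-(j_1/u)'$, and $j_1/u=\sin u/(3u)$ at the zeros of $j_2$. Also $|j_2(u)|\le1.02/u$ for $u\ge u_3$. Hence
\begin{equation}\label{minus}
\int_0^\infty\frac{(-j_2(u))_+}{u^2}\,du\le\frac1{u_1}\Bigl(\frac{\sin u_2}{3u_2}-\frac{\sin u_1}{3u_1}\Bigr)+\frac{0.51}{u_3^2}<0.0071+0.0034=0.0105 .
\end{equation}
Let $\xi\ge u_1/b$, so that $a\ge16.6/\beta>2$. We claim that $D(\xi)\le2.2\,\epsilon\min(b,1)$.
\begin{itemize}
\item If $a\le1/(2\epsilon)$, then $\psi\ge a/2$. So $D\le\epsilon a^2e^{-a/2}\le\epsilon\min(2.17,\ 4.6/\sqrt a)$, and $4.6/\sqrt a\le1.13b$.
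\item If $a>1/(2\epsilon)$ and $\epsilon\le1/4$, apply (i) with $\eta^2=1/\epsilon$, where $\psi(\eta)\ge1/(4\epsilon)$. This gives $D\le e^{-0.175/\epsilon}\le\epsilon\min(2.11,\ 5.6\sqrt\epsilon)$. If $b<1$, then $5.6\sqrt\epsilon\le2b$.
\item If $\epsilon>1/4$, then $b\ge1$. Applying (i) with $\eta=2$ gives $D\le e^{-1.4(1-2\epsilon)}\le2\epsilon$, by convexity on $[1/4,1/2]$.
\end{itemize}
Since $2.2\times0.0105<0.0235$, the bounds \eqref{plus} and \eqref{minus} show that \eqref{fourier} is positive.

\section{Proof of Theorem \ref{robust}}\label{app:robust}
Let $c=2\gamma\beta$, $v=v_c^W$, and $\tau=\inf\{t\ge Y:q(X_t)\ge\beta\}$. The variable $q(X_y)$ has the law of $T_y\,q(W_1)$. Wald's identity and Jensen's inequality give
\[
\E\tau=\E q(X_\tau)\ge\E\max(\beta,q(X_Y))\ge\E\max(\beta,q(W_Y))\ge1/\fm .
\]
So the policy is feasible. Jensen's inequality also gives $\E v(X_Y)\ge\E v(W_Y)$.

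Let $P_t$ be the semigroup of $W$, and put $\phi=-L_Wv=(c-|x|^2)\mathbf 1_{\{q<\beta\}}$. Then $P_t\phi=-\partial_tP_tv$, and $\|P_t\phi\|_\infty=O(\min(1,t^{-3/2}))$. By the renewal theorem, the potential density of the subordinator decreases to $1$. Write it as $1+\omega((t,\infty))$ for a measure $\omega$, and let $\alpha$ be the mass of the atom at $0$. Then
\[
g(x):=\int_0^\infty\E\phi(x+X_t)\,dt=\alpha\phi(x)+v(x)+\int(v-P_tv)(x)\,\omega(dt),
\]
and the first integral converges uniformly in $x$.

On $\{q\ge\beta\}$ we have $\phi=v=0$, so $g\le0$ there. The function $\E v(W_t)$ is nonincreasing in $t$, with derivative $-\E\phi(W_t)$. Hence $\E g(W_t)\ge\E v(W_t)$ for all $t\ge0$, and so $\E g(X_Y)\ge\E v(X_Y)$. The strong Markov property gives
\[
\E\int_Y^\tau(c-|X_t|^2)\,dt=\E g(X_Y)-\E g(X_\tau)\ge\E v(W_Y).
\]
The rule $(0,\tau)$ therefore has reward at least $\Lambda^W(c)$. If $\fm=\infty$, then $\Lambda^W(c)=0$ and $\mse(W)=s\mu+c$. The claim follows from \eqref{ach}.

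\section{Proof of Theorem \ref{all}}\label{app:all}
Let $\kappa=\int z^4\nu(dz)$. If $\mu>0$ and $\kappa=\infty$, the bound is infinite. Otherwise $\E X_Y^4=3\E Y^2+\mu\kappa<\infty$. The variable $K=BJ$ of Lemma~\ref{idle} has $\E K^2=\kappa/6$. Use $K$ as a random offset, and put $M=\max(\beta,X_Y^2)$. Then
\begin{align*}
\Lambda(c)\ge\E\Lambda(c,K)&\ge\tfrac16\E(3c-X_Y^2)_+^2+\mu c-\tfrac16\mu\kappa-\tfrac12\E Y^2\\
&=\tfrac16\bigl[9c^2-\E(X_Y^2-3c)_+^2\bigr]\\
&\ge\tfrac16\bigl[9c^2-\E(M-3c)^2\bigr]=c\,\E M-\tfrac16\E M^2 .
\end{align*}
If $\Lambda(c)\ge0$, it follows that
\[
c-\fm\Lambda(c)\le c-\Lambda(c)/\E M\le\E M^2/(6\E M).
\]
Now \eqref{value} completes the proof.

\end{document}
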